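\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathfrak P}
\DeclareMathOperator{\gL}{\Gamma L}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\usepackage{xcolor}
\usepackage{url}
\usepackage[colorlinks,linkcolor=blue,citecolor=purple]{hyperref}
\begin{document}
\title{Galois groups of linearized polynomials without Singer cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
  Gow and McGuire (for odd $q$) and M\"uller (for all $q$) proved
  that, apart from an obvious exception, $L(X)/X-t$ has Galois group
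  $\GL_n(q)$ over $\FF_q(t)$ whenever $L\in\FF_q[X]$ is
  $q$-linearized of odd prime $q$-degree $n$. Both proofs depend on
  Kantor's classification of the linear groups containing a Singer
  cycle. We give a short proof which needs only textbook algebra and
  a single inertia group.
\end{abstract}

\section{Introduction}
The purpose of this note is to give an elementary proof of
\cite[Theorem 1]{Mueller}, which for odd $q$ is \cite[Theorem 2]{GM}.
Throughout, $q$ is a power of the prime $p$, and $t$ is a variable.
\begin{theorem}\label{t:main}
  Suppose that $n$ is a prime and that
  $L(X)=\sum_{i=0}^na_iX^{q^i}\in\FF_q[X]$ with $a_n=1$. If
  $L(X)\ne X^{q^n}+a_0X$, then $L(X)/X-t$ has Galois group $\GL_n(q)$
  over $\FF_q(t)$.
\end{theorem}
In \cite{GM,Mueller} the prime $n$ is odd, and the exception is
written as $X^{q^n}$. This has to be read with the normalization
$a_0=0$ made in both proofs, since $X^{q^n-1}+a_0-t$ has a solvable
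Galois group for every $a_0$.

In those proofs the group $\GL_n(q)$ is supplied by a theorem of
Kantor, which rests on the classification of the doubly transitive
collineation groups of finite projective spaces (see Remark
\ref{r:earlier}). We use no classification theorem. Instead we show
directly that the Galois group contains every transvection. The
primality of $n$ enters only through a coprimality condition, and the
field of coefficients plays no role.
\begin{proposition}\label{p:main}
  Let $K$ be a field containing $\FF_q$, and let $1\le m<n$ be
  relatively prime integers. Suppose that
  $L(X)=\sum_{i=m}^na_iX^{q^i}\in K[X]$ with $a_m\ne0$ and
  $a_n=1$. Then $L(X)/X-t$ has Galois group $\GL_n(q)$ over $K(t)$.
\end{proposition}
To obtain Theorem \ref{t:main}, absorb $a_0$ into $t$ and let $m$ be
the least positive index with $a_m\ne0$. By assumption $m<n$, so $m$
is relatively prime to the prime $n$, and the proposition applies.

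\section{Proof of Proposition \ref{p:main}}
The polynomial $L(X)-tX$ has derivative $-t\ne0$, so its roots form an
$n$-dimensional $\FF_q$-space $V$. Let $\Omega$ be its splitting field
over $K(t)$. The Galois group $G$ of $\Omega/K(t)$ is a subgroup of
$\GL(V)$. Enlarging $K$ can only make $G$ smaller, so we assume that
$K$ is algebraically closed.

We work with the faithful action of $G$ on the dual space $E=V^*$. The
first lemma reads off three properties of this action from the
polynomial, and the second one shows that they force $\SL(E)\le G$.
\begin{lemma}\label{l:inertia}
  There is a subspace $A$ of codimension $m$ in $E$ such that
  \begin{itemize}
  \item[(i)] $G$ is transitive on $E\setminus\{0\}$,
  \item[(ii)] the pointwise stabilizer of $A$ in $G$ is transitive on
    $E\setminus A$, and
  \item[(iii)] some element $g\ne1$ of $G$ acts trivially on $A$ and
    on $E/A$.
  \end{itemize}
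\end{lemma}
\begin{proof}
  An element $g\in G$ has equally many fixed points on $V$ and on $E$,
  because $g-1$ and its transpose have the same rank. By the orbit
  counting lemma, each subgroup of $G$ has equally many orbits on $V$
  and on $E$. As $L(X)/X-t$ is irreducible, $G$ is transitive on
  $V\setminus\{0\}$, and (i) follows.

  Let $\OO$ be the integral closure of $K[t]$ in $\Omega$, and let
  $\PP$ be a prime ideal of $\OO$ containing $t$. Since $\OO/\PP=K$,
  the stabilizer $I$ of $\PP$ in $G$ is the inertia group of $\PP$. We
  have $V\subseteq\OO$, and reduction modulo $\PP$ is an
  $\FF_q$-linear map $V\to K$, $v\mapsto\bar v$, which is constant on
  the orbits of $I$. Its kernel $C$ has dimension $m$, because $0$ is
  a root of multiplicity $q^m$ of $\prod_{v\in V}(X-\bar v)=L(X)$.

  Conversely, let $v,w\in V$ be nonzero with $\bar v=\bar w=c$. Choose
  $g\in G$ with $gv=w$. The polynomial ring $K[w]$ contains
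  $t=L(w)/w$, and both $\PP$ and $g\PP$ lie over its maximal ideal
  $(w-c)$. Primes over a given prime are conjugate in a Galois
  extension, so $sg\PP=\PP$ for some $s\in G$ fixing $w$. Then $sg$
  lies in $I$ and maps $v$ to $w$.

  Hence the orbits of $I$ on $V$ are $\{0\}$, $C\setminus\{0\}$, and
  the cosets $v+C\ne C$. Their number is $q^{n-m}+1$. Let $A\le E$ be
  the annihilator of $C$. As $I$ is trivial on $V/C$, it fixes each of
  the $q^{n-m}$ elements of $A$. This leaves just one orbit for
  $E\setminus A$, which proves (ii).

  An inertia group in residue characteristic $p$ has a normal Sylow
  $p$-subgroup \cite[Chapter IV, \S2]{Serre}. Let $P$ be this subgroup
  of $I$. Then $P\ne1$, since $I$ has an orbit of length $q^m$. The
  $p$-group $P$ fixes a nonzero vector of $C$. As $I$ normalizes $P$
  and is transitive on $C\setminus\{0\}$, it follows that $P$ is
  trivial on $C$, and so on $E/A\cong C^*$. This gives (iii).
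\end{proof}
\begin{remark}
  We saw that $I$ has orbits of lengths $q^m$ and $q^m-1$, and that it
  fixes a nonzero element of $E$. By (i), the order of $G$ is
  therefore a multiple of $q^m(q^m-1)(q^n-1)$. Coprimality has not
  been used so far, so this recovers \cite[Proposition 2]{Mueller}.
\end{remark}
\begin{lemma}\label{l:group}
  Let $1\le m<n$ be relatively prime, let $E$ be any $n$-dimensional
  $\FF_q$-space, and let $A$ be a subspace of codimension $m$. If
  $G\le\GL(E)$ satisfies (i), (ii) and (iii), then $\SL(E)\le G$.
\end{lemma}
\begin{proof}
  Let $H$ be the setwise and $N$ the pointwise stabilizer of $A$ in
  $G$. We call the subspaces $gA$, $g\in G$, \emph{blocks}. They have
  the following property.
  \begin{itemize}
  \item[$(*)$] If $B_1$ and $B_2$ are blocks, $x\notin B_1$ and
    $y\notin B_2$, then some element of $G$ fixes $B_1\cap B_2$
    pointwise and maps $x$ to $y$.
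  \end{itemize}
  Indeed, a vector space is not the union of two proper subspaces, so
  there is $z\notin B_1\cup B_2$. By (ii) we can move $x$ to $z$ while
  fixing $B_1$ pointwise, and then $z$ to $y$ while fixing $B_2$
  pointwise.

  \medskip\noindent\emph{Step 1. The blocks containing a vector
    $v\ne0$ intersect in $\FF_qv$.}

  Call this intersection $D(v)$. By (i), its dimension $d$ does not
  depend on $v$. If $0\ne w\in D(v)$, then $D(w)\subseteq D(v)$, hence
  $D(w)=D(v)$. So the sets $D(v)\setminus\{0\}$ partition
  $E\setminus\{0\}$, and those with $v\in A$ partition
  $A\setminus\{0\}$. Thus $q^d-1$ divides
  $\gcd(q^n-1,q^{n-m}-1)=q-1$, and $d=1$.

  \medskip\noindent\emph{Step 2. If $g\in G$ maps a subset $S$ of $A$
    into $A$, then some $h\in H$ agrees with $g$ on $S$.}

  Among the elements of $G$ which agree with $g$ on $S$, choose $h$
  with $\abs{A\cap hA}$ maximal. If $hA\ne A$, pick
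  $x\in hA\setminus A$ and $y\in A\setminus hA$. By $(*)$, some
  $s\in G$ fixes $A\cap hA$ pointwise and maps $x$ to $y$. Since
  $hS\subseteq A\cap hA$, the element $sh$ still agrees with $g$ on
  $S$. But $A\cap shA$ contains both $A\cap hA$ and $y$, contrary to
  the choice of $h$.

  \medskip\noindent\emph{Step 3. The commutator subgroup $H'$ is
    irreducible on $A$.}

  We may assume that $\dim A\ge2$. Given nonzero $x,y\in A$, choose
  $v\in A$ outside $\FF_qx\cup\FF_qy$. By Step 1, some block through
  $v$ misses $x$, and some block through $v$ misses $y$. So $(*)$
  provides $g\in G$ with $gv=v$ and $gx=y$. By (i) there is $s\in G$
  with $sv=x$. Step 2 allows us to take $g$ and $s$ in $H$. Now
  $gsg^{-1}s^{-1}$ maps $x$ to $y$, so $H'$ is even transitive on
  $A\setminus\{0\}$.

  \medskip\noindent\emph{Step 4. $G$ contains every element of
    $\GL(E)$ which is trivial on $A$ and on $Q=E/A$.}

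  These elements are the maps $1+u$ with $u\in\Hom_{\FF_q}(Q,A)$, and
  we have $(1+u_1)(1+u_2)=1+u_1+u_2$. So
  \[
    U=\{u\in\Hom_{\FF_q}(Q,A)\mid 1+u\in G\}
  \]
  is an additive group, and $U\ne0$ by (iii). For $h\in H$ let $h_A$
  and $h_Q$ be the maps induced on $A$ and $Q$. Conjugation by $h$
  shows that
  \begin{equation}\label{e:conj}
    h_AU=Uh_Q.
  \end{equation}
  In particular $UR\subseteq U$, where $R$ is the ring generated by
  the maps $h_Q$ with $h\in N$. By (ii), $Q$ is a simple $R$-module.
  Schur's Lemma and Wedderburn's theorem on finite division rings show
  that $F=\End_R(Q)$ is a finite field, which contains $\FF_q$. By the
  density theorem, $R=\End_F(Q)$. Identifying the $F$-space $Q$ with
  an extension field of $F$, we see that $R$ contains a field of order
  $q^m$ which includes the scalars $\FF_q$. Thus $U$ is an
  $\FF_q$-subspace, and $m$ divides $\dim U$.

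  As $H$ normalizes $N$, it acts by conjugation on $R$, and hence on
  $F$. The automorphism group of a finite field is abelian, so $H'$
  centralizes $F$. This means that $h_Q\in\End_F(Q)=R$ for $h\in H'$,
  and \eqref{e:conj} yields $h_AU\subseteq U$. Therefore $U$ is an
  $\FF_q[H']$-submodule of $\Hom_{\FF_q}(Q,A)\cong A^m$ for the action
  $u\mapsto h_Au$. By Step 3, all its composition factors are
  isomorphic to $A$. So $n-m$ divides $\dim U$ as well.

  Since $m$ and $n-m$ are relatively prime and $U\ne0$, we get
  $\dim U\ge m(n-m)$, that is $U=\Hom_{\FF_q}(Q,A)$.

  \medskip To finish, fix $v\ne0$ in $E$. Let $T$ be the set of linear
  forms $\lambda$ on $E$ with $\lambda(v)=0$ such that
  $x\mapsto x+\lambda(x)v$ belongs to $G$. This set is closed under
  addition. By Step 4 and conjugation, it contains the annihilator of
  every block through $v$. By Step 1, the sum of these annihilators is
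  the annihilator of $v$. So $G$ contains all transvections, and these
  generate $\SL(E)$.
\end{proof}
The two lemmas give $\SL(V)\le G$, and it remains to check that
$\det G=\FF_q^\times$. Let $v_0,\dots,v_{n-1}$ be a basis of $V$. The
Moore determinant
\[
  \delta=\det\bigl(v_j^{q^i}\bigr)_{0\le i,j\le n-1}
\]
is nonzero, because the $v_j$ are linearly independent over $\FF_q$
\cite[Section 1.3]{Goss}. It satisfies $g\delta=\det(g)\,\delta$ for
$g\in G\le\GL(V)$. Substituting
$v_j^{q^n}=tv_j-\sum_{i=m}^{n-1}a_iv_j^{q^i}$ in the last row of
$\delta^q=\det(v_j^{q^{i+1}})$ gives $\delta^q=(-1)^{n-1}t\delta$. So
$\delta$ is a root of $Y^{q-1}+(-1)^nt$, which is irreducible over
$K(t)$. Hence $\delta$ has $q-1$ conjugates, and
$\det G=\FF_q^\times$. This proves Proposition \ref{p:main}.
\begin{remark}\label{r:earlier}
  The proofs in \cite{GM} and \cite{Mueller} start from the Singer
  cycle provided by the inertia group at $t=\infty$. According to
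  Kantor \cite{Kantor:Singer}, a subgroup of $\GL_n(q)$ with such an
  element lies between $\GL_{n/d}(q^d)$ and $\gL_{n/d}(q^d)$ for some
  $d\mid n$. His argument builds on the long paper \cite{CK}; see
  \cite[Remark 6]{Mueller} on its later correction. For prime $n$ one
  is left with excluding $G\le\gL_1(q^n)$. Gow and McGuire do this
  with discriminants of specializations, and M\"uller with Hensel's
  Lemma. Here Lemma \ref{l:group} takes the place of
  \cite{Kantor:Singer}, of \cite{CK}, and of the exclusion step.
\end{remark}
\begin{remark}
  Several ideas used above are borrowed. That the fiber over $t=0$
  carries the decisive information is M\"uller's observation.
  Comparing orbits on $V$ and $V^*$ is a case of Brauer's permutation
  lemma. Condition (ii) says that $E\setminus A$ is a Jordan set, and
  $(*)$ and Steps 1 and 2 adapt classical arguments about such sets,
  which go back to Jordan; see e.g.\ \cite{Kantor:Jordan}. Step 4 is
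  in the spirit of Clifford theory, and the use of the Moore
  determinant is standard.

  For $L(X)=X^{q^n}+X^q$, Proposition \ref{p:main} is due to Abhyankar
  \cite{Ab:nice,Ab:proj}. If $m=1$, then the group $P$ already
  contains transvections; a recent use of such local transvections is
  in \cite[Appendix A]{CH}. For general $m$ the inertia group is only
  needed to give one nonzero element of $U$, and the two divisibility
  conditions in Step 4 do the rest.
\end{remark}

\end{document}
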